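\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
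\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Ball quotients with the same algebraic fundamental group\\ in every commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every lattice in $\PU(n,1)$, $n \ge 2$, contains arbitrarily large families of pairwise nonisomorphic finite index subgroups with isomorphic profinite completions. Neither arithmeticity nor cocompactness is assumed. This solves a problem of Stover, who asked whether there are any nonuniform examples. We also answer two of his questions about the toroidal compactifications of such examples: they can be biholomorphic, and they need not be.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

Let $\Gam \subset \PU(n,1)$ be a torsion free lattice, acting on the unit ball $\B^n \subset \C^n$. The quotient $\B^n/\Gam$ is a smooth quasiprojective variety, and its algebraic fundamental group is the profinite completion $\wh{\Gam}$. For $n \ge 2$, Mostow--Prasad rigidity says that $\Gam$ determines the quotient up to isometry. A basic question is whether $\wh{\Gam}$ already does. Lattices in $\PSL_2(\R)$ are distinguished from one another by their profinite completions \cite{BCR}, and Xu recently proved the same for lattices in $\PSL_2(\C)$ \cite{Xu}.

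For $\PU(n,1)$ there are counterexamples, due to Stover. He found arbitrarily large families of incommensurable lattices with the same profinite completion for each $n \ge 2$ \cite{StoverProfinite}, and later four commensurable pairs among the fundamental groups of fake projective planes \cite{StoverFPP}. These come from conjugation of Shimura varieties, and they are all cocompact and arithmetic. Whether two distinct \emph{nonuniform} lattices in $\PU(n,1)$ can have isomorphic profinite completions is stated as an open problem in \cite[\S 1]{StoverFPP}. To our knowledge, no \emph{nonarithmetic} example was known either. We show that there are examples in every commensurability class.

\begin{thm}\label{thm:Main}
Let $n \ge 2$, let $\Gam$ be any lattice in $\PU(n,1)$, and let $N$ be a natural number. Then $\Gam$ contains pairwise nonisomorphic neat subgroups $\Gam_1, \dots, \Gam_N$ of finite index such that the varieties $\B^n/\Gam_i$ are Galois conjugate. In particular, $\wh{\Gam}_1 \cong \cdots \cong \wh{\Gam}_N$.
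\end{thm}

Galois conjugation cannot give an infinite family, since these varieties are defined over number fields. In geometric terms, the theorem says that every complex hyperbolic manifold of finite volume and dimension at least two has finite covers whose Galois conjugates represent arbitrarily many homotopy types.

Stover also asked whether neat nonuniform lattices with biholomorphic smooth toroidal compactifications can have isomorphic profinite completions, and whether an isomorphism of profinite completions forces the compactifications to be biholomorphic \cite[Questions 1.4 and 1.5]{StoverFPP}. The answers are yes and no, respectively.

\begin{thm}\label{thm:Tor}
Let $N$ be a natural number.
\begin{enumerate}
\item[(a)] There are $N$ pairwise nonisomorphic neat nonuniform lattices in $\PU(2,1)$ with isomorphic profinite completions and biholomorphic smooth toroidal compactifications.
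\item[(b)] If $\Gam$ is nonuniform, then the subgroups in Theorem \ref{thm:Main} can be chosen so that no two of their smooth toroidal compactifications are biholomorphic.
\end{enumerate}
\end{thm}

Question 1.5 of \cite{StoverFPP} goes on to ask whether the compactifications must have the same algebraic fundamental group. They do in our examples, and we do not settle this in general.

The use of Galois conjugation to change a fundamental group goes back to Serre \cite{Serre}. For locally symmetric varieties of higher rank, see Milne--Suh \cite{MilneSuh} and Rajan \cite{Rajan}. Weiss Behar \cite{WeissBehar} proved the group theoretic analogue of Theorem \ref{thm:Main} for most higher rank arithmetic groups, by twisting congruence subgroups with adelic automorphisms and applying the congruence subgroup property. Our subgroups also differ by twists, namely by outer automorphisms of finite quotients $\SL_{n+1}(\F_p)$. The difficulty is to lift these to $\wh{\Gam}$, since a general lattice comes with neither the congruence subgroup property nor the reciprocity law of a Shimura variety. We use the inertia group at $p$. Its action is controlled by a theorem of Raynaud \cite{Raynaud} when there is a cusp, and by the work of Esnault and Groechenig on rigid connections \cite{EG} when there is not.

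Section \ref{sec:Prelim} recalls what we need about Galois conjugation, finite linear groups, and $p$-adic Galois representations. Theorem \ref{thm:Main} is proved in \S\ref{sec:Proof} and Theorem \ref{thm:Tor} in \S\ref{sec:Tor}.

%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Prelim}
%%%%%%%%%%%%%%%%%%%%

\subsection{Ball quotients and their conjugates}\label{ssec:Ball}

Throughout, $n \ge 2$ and $m = n+1$. After passing to a subgroup of finite index, we assume that $\Gam$ is a neat lattice in $\SU(n,1)$, and we identify it with its image in $\PU(n,1)$. It is torsion free and Zariski dense in $\SL_m(\C)$, and its parabolic elements are unipotent. By local rigidity \cite{Weil, GR}, it has entries in a number field with respect to a suitable basis of $\C^m$.

Set $Y = \B^n/\Gam$. If $Y$ is noncompact, its toroidal compactification $X$ is smooth and projective, and $D = X \ssm Y$ is a disjoint union of abelian varieties \cite{AMRT, Mok}. The variety $Y$, and in the noncompact case the pair $(X,D)$, can be defined over a number field $k \subset \Qbar \subset \C$; see \cite[\S 7]{BU}, which includes nonarithmetic lattices. Writing $G_k = \Gal(\Qbar/k)$, we have an exact sequence
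\[
1 \to \wh{\Gam} \to \pi_1^{\mathrm{alg}}(Y_k) \to G_k \to 1.
\]
Thus each $\tau \in G_k$ is represented by an automorphism of $\wh{\Gam}$, unique up to inner automorphisms.

Finite index subgroups $\Del \subset \Gam$ correspond to open subgroups $\wh{\Del} \subset \wh{\Gam}$, so $G_k$ acts on their conjugacy classes $[\Del]$. This is the action by Galois conjugation on the covers $\B^n/\Del \to Y$, and subgroups in the same orbit have isomorphic profinite completions. Let $k(\Del)$ be the fixed field of the stabilizer of $[\Del]$. It is a number field, and the orbit of $[\Del]$ has $[k(\Del):k]$ elements.

For a prime $p$, let $K = K_p$ be the completion of the maximal unramified extension of $\Q_p$, and let $I_p = \Gal(\overline{K}/K)$. The mod $p$ cyclotomic character $\omega : I_p \to \F_p^\times$ is onto. When $p$ is unramified in $k$, we fix an embedding $\Qbar \to \overline{K}$. It sends $k$ into $K$ and maps $I_p$ onto an inertia subgroup of $G_k$. Hence, if $I_p$ does not fix $[\Del]$, then $p$ ramifies in $k(\Del)$.

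\subsection{Finite quotients}\label{ssec:Finite}

Call a prime \emph{admissible} if it exceeds a certain bound and splits completely in a certain number field $M$. The bound and the field depend only on $\Gam$, and we will enlarge them finitely many times. We assume that $M$ contains the group $\mu_m$ of $m$th roots of unity. So there are infinitely many admissible primes, and they all satisfy $p \equiv 1 \pmod m$. For each of them we fix an embedding $M \to \Q_p$.

We use two standard facts. The first is strong approximation \cite{Weisfeiler}: a finitely generated Zariski dense subgroup of $\SL_m(M)$ maps onto $\SL_m(\F_p)$ modulo all but finitely many primes of $M$ of degree one. The second is that the automorphism group of the simple group $\PSL_m(\F_p)$ is $\PGL_m(\F_p) \rtimes \langle \theta \rangle$. Here $\theta(g) = w \, {}^t g^{-1} w^{-1}$, and $w$ is the antidiagonal permutation matrix.

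Fix a finite irreducible subgroup $\Phi \subset \SL_m(M)$ containing the scalars $\mu_m$. For example, take the monomial matrices of determinant one whose nonzero entries lie in $\mu_{2m}$. For admissible $p$ we can assume that $p$ does not divide $|\Phi|$. Then the reduction $\Phi_p \subset \SL_m(\F_p)$ is isomorphic to $\Phi$ and absolutely irreducible.

\begin{lem}\label{lem:Det}
Let $p$ be admissible, let $r : \Gam \to \SL_m(\F_p)$ be onto, and set $\Del = r^{-1}(\Phi_p)$. Suppose that an automorphism of $\wh{\Gam}$ fixes $[\Del]$. Then it descends through $r$ to an automorphism of $\PSL_m(\F_p)$. If the latter is conjugation by $g \in \GL_m(\F_p)$, then $\det g$ is an $m$th power in $\F_p^\times$.
\end{lem}

\begin{proof}
Since $\Phi_p/\mu_m$ is a proper subgroup of a simple group, the normal core of $\wh{\Del}$ is the kernel of $\wh{\Gam} \to \PSL_m(\F_p)$. This gives the first claim.

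For the second, we can multiply $g$ by an element of $\SL_m(\F_p)$ and assume that it normalizes $\Phi_p$. For each automorphism $\alpha$ of $\Phi$ that preserves the character of $\C^m$, choose $g_\alpha \in \SL_m(\Qbar)$ inducing $\alpha$. These finitely many matrices do not depend on $p$, so we can assume that they lie in $\SL_m(M)$ and are integral at admissible primes. The automorphism $\alpha$ induced by $g$ preserves the Brauer character of $\F_p^m$, which is the character of $\C^m$. By Schur's lemma, $g$ is a scalar multiple of the reduction of $g_\alpha$.
\end{proof}

\subsection{Local Galois representations}\label{ssec:Local}

A fundamental character of level $h$ is a surjection $\psi : I_p \to \F_{p^h}^\times$, and it satisfies $\psi^{(p^h-1)/(p-1)} = \omega$. For noncompact $Y$ we need the following result, applied to a boundary component.

\begin{thm}[Raynaud {\cite[Cor.\ 3.4.4]{Raynaud}}]\label{thm:Raynaud}
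Let $A$ be an abelian variety over $K$ with good reduction. There is a fundamental character $\psi$, of some level $h$, such that every character in the semisimplification of $A[p] \otimes \overline{\F}_p$ has the form $\psi^e$ with $e = \sum_{i=0}^{h-1} a_i p^i$ and $a_i \in \{0,1\}$.
\end{thm}

Now suppose that $Y$ is compact. Let $(\cV, \nabla)$ be the flat bundle associated with the inclusion $\Gam \subset \SL_m(\C)$. It is irreducible with trivial determinant, and $H^1(Y, \End^0 \cV) = 0$ by Weil's theorem \cite{Weil}, where $\End^0$ denotes trace free endomorphisms and the cohomology is that of the flat bundle. It underlies a complex variation of Hodge structure, with $F^0 = \cV$, with $F^1$ the tautological line bundle of $\B^n \subset \mathbb P^n$, and with $F^2 = 0$. Being rigid, $(\cV, \nabla, F)$ is defined over $k$ once $k$ is large enough.

Let $L$ be a finite unramified extension of $\Q_p$. A crystalline \'etale $L$-local system $\MM$ on $Y_K$ has an associated filtered flat bundle, which is a direct sum of pieces $\cD_\iota(\MM)$ indexed by the embeddings $\iota : L \to K$. Such local systems are closed under subobjects, duals, and tensor products, and each $\cD_\iota$ is an exact tensor functor that preserves rank. The comparison theorem \cite{Faltings, Scholze} gives
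\begin{equation}\label{eq:Compare}
\dim_L H^i(Y_{\overline{K}}, \MM) = \dim_K H^i_{\mathrm{dR}}\big(Y_K, \cD_\iota(\MM)\big).
\end{equation}
Esnault and Groechenig, using the Higgs--de Rham flow of Lan, Sheng, and Zuo \cite{LSZ}, showed that for large $p$ a rigid connection with its Hodge filtration is a summand of a Fontaine--Laffaille module. In our setting their result reads as follows.

\begin{thm}[Esnault--Groechenig {\cite[\S\S 4--5]{EG}}]\label{thm:EG}
After a finite extension of $k$, the following holds for all sufficiently large $p$. There are a finite unramified extension $L$ of $\Q_p$, a crystalline $L$-local system $\LL$ of rank $m$ on $Y_K$, and an embedding $\iota_0 : L \to K$ such that $\cD_{\iota_0}(\LL) \cong (\cV, \nabla, F)_K$, up to a shift of the filtration.
\end{thm}

Finally, a crystalline $L$-representation of $I_p$ has a multiset of \emph{weights} for each $\iota$, namely the jumps of the corresponding filtration. Products of Lubin--Tate characters give crystalline characters $I_p \to L^\times$ with any prescribed integer weights. Since the residue field of $K$ is algebraically closed, a crystalline character is determined by its weights.

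%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}
%%%%%%%%%%%%%%%%%%%%

We begin by finding, for each admissible prime $p$, a cover of $Y$ that is moved by inertia at $p$. The noncompact case is the more elementary one.

\begin{prop}\label{prop:Cusped}
Suppose that $Y$ is noncompact. For every admissible $p$ there is a surjection $r_p : \Gam \to \SL_m(\F_p)$ such that $I_p$ does not fix $[r_p^{-1}(\Phi_p)]$.
\end{prop}

\begin{proof}
Let $A$ be a component of $D$. We can assume that $A$ is an abelian variety over $k$, with good reduction at admissible primes. The corresponding cusp subgroup $P \subset \Gam$ is the fundamental group of the normal bundle of $A$ minus its zero section. It is a central extension
\[
1 \to Z \to P \to H_1(A, \Z) \to 1,
\]
where $Z \cong \Z$ is generated by a loop around $A$. The punctured normal bundle is defined over $k$, and specialization of covers maps its algebraic fundamental group over $k$ to $\pi_1^{\mathrm{alg}}(Y_k)$ (cf.\ \cite[\S 15]{Deligne}). Thus each $\tau \in I_p$ is represented by an automorphism $\alpha_\tau$ of $\wh{\Gam}$ that is compatible with an automorphism of $\wh{P}$. The latter acts on $Z/pZ = \mu_p$ by $\omega(\tau)$, and on $H_1(A, \Z/p) = A[p]$ by the usual Galois action.

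Choose a basis in which $\Gam \subset \SL_m(M)$. If $z$ generates $Z$, then the image and kernel of $z - 1$ form a flag, consisting of a line in a hyperplane, that is defined over $M$. So we can assume that the stabilizer $Q$ of this flag and its unipotent radical $U$ consist of the block matrices
\[
\begin{pmatrix} a & * & * \\ 0 & B & * \\ 0 & 0 & d \end{pmatrix}
\quad \textrm{and} \quad
\begin{pmatrix} 1 & v & t \\ 0 & \mathrm{Id}_{n-1} & v' \\ 0 & 0 & 1 \end{pmatrix},
\]
respectively. The group $P$ is a lattice in a real form of $U$. Hence $z$ has $v = 0$, $v' = 0$, and $t \neq 0$, and a basis of $P/Z$ gives a basis of the space $M^{2n-2}$ of pairs $(v, v')$.

Let $r_p$ be reduction modulo $p$. For admissible $p$ it is onto, it maps $P$ onto $U(\F_p)$, and it identifies $Z/pZ$ with the center of $U(\F_p)$. It also identifies $A[p]$ with the quotient of $U(\F_p)$ by its center. We obtain a decomposition of vector spaces
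\[
A[p] = V \oplus V',
\]
where $V$ and $V'$ have dimension $n-1$ and coordinates $v$ and $v'$.

Suppose that $I_p$ fixes $[r_p^{-1}(\Phi_p)]$. By Lemma \ref{lem:Det}, each $\alpha_\tau$ descends to an automorphism $\beta_\tau$ of $\PSL_m(\F_p)$, and $\beta_\tau$ preserves $U(\F_p)$. The automorphism $\theta$ preserves $U(\F_p)$ and exchanges $V$ with $V'$. The normalizer of $U(\F_p)$ in $\GL_m(\F_p)$ is $Q(\F_p)$, which preserves both $V$ and $V'$. Therefore either $\tau$ exchanges $V$ with $V'$, or $\tau$ preserves them and $\beta_\tau$ is conjugation by an element of $Q(\F_p)$.

We claim that no exchange occurs. Take $\psi$ and $h$ from Theorem \ref{thm:Raynaud} and set $c = (p^h-1)/(p-1)$. The characters occurring in $A[p]$ are then of the form $\psi^e$ with $0 \le e \le c$. If some $\tau$ exchanged $V$ and $V'$, we would have $A[p] \cong A[p] \otimes \varepsilon$ for a character $\varepsilon$ of order two. The only such character of $I_p$ is $\psi^{(p^h-1)/2}$. Since $p \ge 5$, we have $c < (p^h-1)/2$, so no two exponents in $[0,c]$ differ by $(p^h-1)/2$ modulo $p^h - 1$. This proves the claim.

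Thus $V$ is a subrepresentation, and $\det V = \psi^e$ with $0 \le e \le (n-1)c$. This character takes values in $\F_p^\times$, so $c$ divides $e$. In other words,
\[
\det V = \omega^j \quad \textrm{for some } 0 \le j \le n-1.
\]
Choose $\tau$ so that $\omega(\tau)$ generates $\F_p^\times$, and write $\beta_\tau$ as conjugation by $g \in Q(\F_p)$, scaled so that $a = 1$. Conjugation by $g$ acts on $V$ by $v \mapsto v B^{-1}$ and on the center of $U(\F_p)$ by $t \mapsto t d^{-1}$. Hence $\det B = \omega(\tau)^{-j}$ and $d = \omega(\tau)^{-1}$, so
\[
\det g = \omega(\tau)^{-(j+1)}.
\]
As $m$ divides $p-1$ and $1 \le j+1 < m$, this is not an $m$th power. That contradicts Lemma \ref{lem:Det}.
\end{proof}

In the compact case, the Hodge filtration takes over the role of the cusp. We do not need to know that the local system in Theorem \ref{thm:EG} comes from the inclusion $\Gam \subset \SL_m(M)$. It suffices that its geometric monodromy belongs to a finite list independent of $p$. This part of the argument is close to \cite[\S 5]{EG}.

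\begin{prop}\label{prop:Compact}
The conclusion of Proposition \ref{prop:Cusped} also holds when $Y$ is compact.
\end{prop}

\begin{proof}
Take $\LL$ from Theorem \ref{thm:EG}. Let $R : \pi_1^{\mathrm{alg}}(Y_K) \to \GL_m(L)$ be its monodromy and $\rho$ the restriction of $R$ to $\Gam$.

We first show that $\rho(\Gam)$ is a Zariski dense subgroup of $\SL_m$. Since $\wh{\Gam}$ is normal in $\pi_1^{\mathrm{alg}}(Y_K)$, the sum of the irreducible subrepresentations of $\rho$ is stable under $R$. Applying $\cD_{\iota_0}$ gives a nonzero flat subbundle of $\cV_K$ of the same rank, which must be all of $\cV_K$. So $\rho$ is semisimple, and the Zariski closure $H$ of its image is reductive. Applying \eqref{eq:Compare} with $i = 0$ to $\det \LL$ gives $H \subset \SL_m$. Applying it to $\LL^{\otimes a} \otimes (\LL^\vee)^{\otimes b}$, and recalling that the monodromy of $\cV$ is Zariski dense in $\SL_m$, shows that $H$ and $\SL_m$ have the same invariant tensors. A reductive group is the stabilizer of its invariant tensors, so $H = \SL_m$.

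Next, \eqref{eq:Compare} with $i = 1$ gives $H^1(\Gam, \End^0 \rho) = 0$. Hence $\rho$ is an isolated point of the $\SL_m$-character variety of $\Gam$. This variety is of finite type over $\Q$, so its isolated points are finite in number and algebraic. We can therefore assume that those with Zariski dense image are represented by a fixed finite list of homomorphisms $\Gam \to \SL_m(M)$. Since $\rho$ is absolutely irreducible, it is conjugate under $\GL_m(L)$ to a member of this list, by way of $M \subset \Q_p$. For admissible $p$ we can thus assume that $\rho(\Gam) \subset \SL_m(\Z_p)$ and that the reduction $r_p$ of $\rho$ is onto.

It remains to compute the action of $I_p$. Let $\sigma$ generate $\Gal(L/\Q_p)$. The representations $R^\sigma$ and $R$ agree on $\wh{\Gam}$, so Schur's lemma gives $R^\sigma = R \otimes \eta$ for a character $\eta : I_p \to L^\times$. Since $Y$ has good reduction, it has a $K$-point $x$. This splits $\pi_1^{\mathrm{alg}}(Y_K) \to I_p$ and gives a crystalline representation $R_x$ of $I_p$. The character $\eta$ occurs in $R_x^\sigma \otimes R_x^\vee$, so it is crystalline.

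It follows that, for every $\iota$, the weights of $R_x$ at $\iota \circ \sigma$ are a translate of its weights at $\iota$. At $\iota_0$ they are a translate of $\{0, \dots, 0, 1\}$, so the same holds at every $\iota$. Twist $R$ by a crystalline character of $I_p$ so that the weights are exactly $\{0, \dots, 0, 1\}$ at every $\iota$. This does not change $\rho$. Now all weights of $\eta$ vanish, so $\eta$ is trivial and $R$ takes values in $\GL_m(\Q_p)$. Moreover, $\det R_x$ has weight one, so it is the cyclotomic character or its inverse, according to the sign convention.

The image of $R$ is compact, so it preserves a lattice in $\Q_p^m$. As $r_p$ is irreducible, that lattice is a multiple of $\Z_p^m$. Hence $\tau \in I_p$ acts on the quotient $\SL_m(\F_p)$ of $\wh{\Gam}$ as conjugation by the reduction $g$ of $R_x(\tau)$, and $\det g = \omega(\tau)^{\pm 1}$. This is not an $m$th power when $\omega(\tau)$ generates $\F_p^\times$. By Lemma \ref{lem:Det}, such a $\tau$ moves $[r_p^{-1}(\Phi_p)]$.
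\end{proof}

Subgroups that are not conjugate in $\Gam$ may still be isomorphic, and we need to bound how often this happens. Let $S$ be a finite set of admissible primes. An \emph{$S$-subgroup} of $\Gam$ is one of the form
\[
\Del = \bigcap_{p \in S} s_p^{-1}(\Phi_p),
\]
where the $s_p : \Gam \to \SL_m(\F_p)$ are arbitrary surjections. The groups $\SL_m(\F_p)$ are perfect and have distinct simple quotients, so the product map $\Gam \to \prod_{p \in S} \SL_m(\F_p)$ is onto. Note that $G_k$ permutes the conjugacy classes of $S$-subgroups.

\begin{prop}\label{prop:Bound}
There is a constant $C$, independent of $S$, such that the $S$-subgroups isomorphic to any given group fall into at most $C$ conjugacy classes in $\Gam$.
\end{prop}

\begin{proof}
Isomorphic lattices are conjugate in the isometry group of $\B^n$ \cite{Mostow, Prasad}, which contains $\PU(n,1)$ with index two. So it suffices to find a lattice $\Lam \supset \Gam$, independent of $S$, containing every $g \in \PU(n,1)$ that conjugates one $S$-subgroup to another. We can then take $C = 2[\Lam : \Gam]$. Any such $g$ commensurates $\Gam$. If $\Gam$ is nonarithmetic, its commensurator is a lattice by a theorem of Margulis \cite[Ch.\ IX]{Margulis}, and we are done.

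Suppose that $\Gam$ is arithmetic. Its traces are algebraic integers, so after enlarging $M$ and changing basis we have $\Gam \subset \SL_m(\cO_M)$. Let $\cR$ be the $\cO_M$-span of $\Gam$ in the matrix algebra. We claim that every $S$-subgroup $\Del$ also spans $\cR$. This can be checked after completing at each prime $\mathfrak q$ of $M$. Let $\Del_0 \subset \Del$ be the kernel of $\Gam \to \prod_{p \in S} \SL_m(\F_p)$.

First assume that $\mathfrak q$ lies over no prime in $S$. Let $p \in S$. A Sylow pro-$p$ subgroup of $\GL_m(\cO_{\mathfrak q})$ embeds in $\GL_m(\cO_M/\mathfrak q)$. It is abelian, because $p > m$ and the absolutely irreducible representations of a finite $p$-group have $p$-power degree. The Sylow $p$-subgroups of $\PSL_m(\F_p)$ are not abelian, as $m \ge 3$. So the closure of $\Gam$ in $\SL_m(\cO_{\mathfrak q})$ has no nontrivial quotient in common with $\Gam/\Del_0$. It follows that $\Del_0$ and $\Gam$ have the same closure, and hence the same $\cO_{\mathfrak q}$-span.

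Now assume that $\mathfrak q$ lies over $p \in S$. Reduction modulo $\mathfrak q$ is a surjection $u : \Gam \to \SL_m(\F_p)$, and the normal subgroup $u(\Del_0)$ is either everything or central. If it is central, then the maps $\Gam \to \PSL_m(\F_p)$ induced by $u$ and $s_p$ differ by an automorphism of $\PSL_m(\F_p)$. Such automorphisms preserve absolute irreducibility, and $s_p(\Del) = \Phi_p$. So $u(\Del)$ is absolutely irreducible in both cases. By Burnside's theorem and Nakayama's lemma, $\Del$ spans the full matrix algebra over $\cO_{\mathfrak q}$. This proves the claim.

Let $\Lam$ be the group of all $g \in \PU(n,1)$ that commensurate $\Gam$ and satisfy $g \cR g^{-1} = \cR$. Lifts from $\PU(n,1)$ to $\SU(n,1)$ are unique up to $\mu_m \subset \cO_M$. So, by the claim, $\Lam$ contains every element conjugating one $S$-subgroup to another.

It remains to see that $\Lam$ is discrete. For $g \in \Lam$, the number $\tr \Ad(g)$ is an algebraic integer, since $g$ normalizes $\cR$. The commensurator of $\Gam$ consists of rational points of an adjoint group over a totally real number field, and this group is compact at every real place but the given one \cite{Borel}. So $\tr \Ad(g)$ lies in that field, and its images under the other embeddings have absolute value at most $m^2-1$. Such algebraic integers form a closed discrete subset of $\R$. If $g_i \to 1$ in $\Lam$, then for each $\gamma \in \Gam$ we therefore have $\tr \Ad(g_i \gamma) = \tr \Ad(\gamma)$ for large $i$. Finitely many of the $\Ad(\gamma)$ span $\End(\mathfrak{sl}_m(\C))$, so $g_i = 1$ for large $i$.
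\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For each admissible $p$, let $\Del_p = r_p^{-1}(\Phi_p)$ be the subgroup given by Proposition \ref{prop:Cusped} or \ref{prop:Compact}. Then $p$ ramifies in $k(\Del_p)$. For a finite set $S$ of admissible primes, put $\Del_S = \bigcap_{p \in S} \Del_p$.

We check that $k(\Del_S)$ contains $k(\Del_p)$ for every $p \in S$. If $\tau \in G_k$ fixes $[\Del_S]$, then it is represented by an automorphism of $\wh{\Gam}$ preserving $\wh{\Del}_S$. This automorphism descends to the quotient by the normal core of $\wh{\Del}_S$, which is $\prod_{p \in S} \PSL_m(\F_p)$. It preserves each factor, as these are nonisomorphic simple groups, and it preserves the subgroup $\prod_{p \in S} \Phi_p/\mu_m$. Hence it preserves each $\wh{\Del}_p$, as required.

Only finitely many primes ramify in a number field, so the compositum of all the $k(\Del_p)$ has infinite degree. We can therefore choose $S$ with $[k(\Del_S) : k] \ge CN$, where $C$ is the constant in Proposition \ref{prop:Bound}. The orbit of $[\Del_S]$ then consists of at least $CN$ conjugacy classes of $S$-subgroups, so it contains at least $N$ isomorphism types. Representatives for these are the required subgroups $\Gam_1, \dots, \Gam_N$.
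\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:Tor}}\label{sec:Tor}
%%%%%%%%%%%%%%%%%%%%

For part (a) we use covers of a ball quotient found by Hirzebruch \cite{Hirzebruch}. Put $\zeta = e^{\pi i/3}$, $\cO = \Z[\zeta]$, and $k = \Q(\zeta)$. The curve $E = \C/\cO$ has the model $y^2 = x^3 + 1$, whose endomorphisms are all defined over $k$. The four lines
\begin{equation}\label{eq:Lines}
z = 0, \qquad w = 0, \qquad w = z, \qquad w = \zeta z
\end{equation}
in $\C^2$ give four elliptic curves on $E \times E$. Blowing up the origin and removing their proper transforms produces a ball quotient $Y$ defined over $k$, and its lattice is neat (see \cite{BT, DS}).

For a finite index subgroup $H \subset \cO^2$, let $X_H$ be the blowup of $\C^2/H$ along the finite set $\cO^2/H$, and let $Y_H \subset X_H$ be the preimage of $Y$. Then $Y_H$ is a connected \'etale cover of $Y$ with smooth toroidal compactification $X_H$. Di Cerbo and Stover identified surfaces of this form by means of linear automorphisms of $\cO^2$ \cite[Prop.\ 3.3]{DS}. We apply their method to a family of covers that are also Galois conjugate.

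\begin{proof}[Proof of Theorem \ref{thm:Tor}(a)]
Let $p \equiv 2 \pmod 3$ be an odd prime, so that $\cO/p = \F_{p^2}$. For each of the $p+1$ additive subgroups $T \subset \cO/p$ of order $p$, set
\[
H(T) = \{(z,w) \in \cO^2 : z \bmod p \in T\},
\]
and write $Y_T \subset X_T$ for the associated surfaces. The group $\F_{p^2}^\times$ permutes the subgroups $T$ transitively.

The Galois conjugate of $Y_T$ by $\tau \in G_k$ is $Y_{\tau T}$, where $\tau$ acts on $\cO/p = E[p]$. By the theory of complex multiplication \cite[Thm.\ II.5.6]{Silverman}, $G_k$ acts through a subgroup of $\F_{p^2}^\times$ that maps onto $\F_{p^2}^\times/\cO^\times$. Also, multiplication by a unit $u \in \cO^\times$ gives an isomorphism $Y_T \to Y_{uT}$. So the $Y_T$ are all Galois conjugate up to isomorphism, and their lattices have isomorphic profinite completions.

Given $c \in \F_{p^2}^\times$, lift $\mathrm{diag}(c, c^{-1})$ to $g \in \SL_2(\cO)$. This is possible because $\SL_2(\F_{p^2})$ is generated by elementary matrices. Then $g$ preserves $\cO^2$ and carries $H(T)$ to $H(cT)$, so it induces a biholomorphism $X_T \to X_{cT}$. Hence the $X_T$ are all biholomorphic.

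Finally, suppose that $\pi_1(Y_T) \cong \pi_1(Y_{T'})$. By Mostow--Prasad rigidity there is a holomorphic or antiholomorphic isometry $Y_T \to Y_{T'}$, and it extends to the toroidal compactifications. The only rational curves on these surfaces are the exceptional ones. So the map descends to the abelian surfaces and matches the blown up points. Its linear part is a $\C$-linear or antilinear automorphism of $\C^2$ that preserves $\cO^2$, permutes the lines \eqref{eq:Lines}, and carries $H(T)$ to $H(T')$. A $\C$-linear map preserving $\cO^2$ and each of the four lines is one of the six scalars in $\cO^\times$. There are therefore at most $2 \cdot 4! \cdot 6 = 288$ possible linear parts. It follows that the groups $\pi_1(Y_T)$ represent at least $(p+1)/288$ isomorphism types, and we take $p$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tor}(b)]
Let $\Gam$ and $Y$ be as in \S\ref{ssec:Ball}. Cadorel \cite{Cadorel} proved the following: if a finite cover $Y' \to Y$ ramifies to sufficiently high order along every boundary component, then every subvariety of the toroidal compactification $X'$ not contained in the boundary is of general type. In that case, the boundary of $X'$ is the union of all divisors on $X'$ that are isomorphic to abelian varieties, so $X'$ determines $Y'$.

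By residual finiteness, $\Gam$ has a normal subgroup $\Gam'$ of finite index such that the loops around the components of $D$ have large order in $\Gam/\Gam'$. Cadorel's theorem then applies to every finite index subgroup of $\Gam'$. Apply Theorem \ref{thm:Main} to $\Gam'$. The resulting lattices are pairwise nonisomorphic, so no two of their compactifications are biholomorphic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\end{document}
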